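\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main}{Main Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ppa}{\textup{\textsf{PPA}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\straight}{\textup{\textsc{Straight-Pizza-Sharing}}}
\newcommand{\squarecut}{\textup{\textsc{Square-Pizza-Sharing}}}
\DeclareMathOperator{\sign}{sign}

\title{A Short Proof that Pizza Sharing is PPA-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deligkas, Fearnley and Melissourgos proved that $\eps$-approximate straight-cut
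and square-cut pizza sharing are \ppa-complete for every constant
$\eps\in(0,1/5)$, both for polygonal masses and for point sets. We give a short
proof of this theorem. One construction, a row of equal squares on a parabola,
yields all four hardness results. For membership, Sylvester's theorem on
products of linear forms turns a point of the sphere $S^{2n}$ into $n$ lines, so
straight cuts reduce directly to Tucker's lemma, just as square cuts do. This
also places the straight-cut problem in \ppa{} for exponentially small $\eps$,
which had been left open.
\end{abstract}

\section{Introduction}

A \emph{mass partition} theorem says that several measures can be divided fairly
by one cut of a prescribed shape. \emph{Pizza sharing} refers to two such
theorems in the plane. In the \emph{straight-cut} version, $n$ lines colour the
plane like a chessboard, and any $2n$ masses can be halved simultaneously in this
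way. This was shown for $n=2$ in \cite{BPS19} and for all $n$ by Hubard and
Karasev \cite{HK20}. In the \emph{square-cut} version, due to Karasev,
Rold\'an-Pensado and Sober\'on \cite{KRS16}, any $n$ masses can be halved by an
axis-parallel path with at most $n-1$ turns.

\paragraph{Computational complexity of pizza sharing.}
The class \ppa{} \cite{Pap94} contains the search problems that are solvable by
a parity argument in an undirected graph. Consensus halving and necklace
splitting are complete for it \cite{FG18,FG19}, even when an error of any
constant $\eps<1/5$ is tolerated \cite{DFHM25}. Deligkas, Fearnley and
Melissourgos \cite{DFM} established the same for both pizza problems.

Their proof has several parts. Two tile constructions give hardness for masses.
A pixelation of polygons, followed by a perturbation into general position,
carries hardness over to point sets. Square cuts are placed in \ppa{} through the
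Borsuk--Ulam theorem. Straight cuts are placed in \ppa{} by pixelating and then
invoking a theorem of Schnider \cite{Sch22} on point sets. Schnider's proof,
like that of \cite{HK20}, deforms the input into a special position and tracks
the parity of the number of solutions through every degeneracy on the way.

\paragraph{Our contribution.}
We give a simpler proof of the following statement, whose terms are defined in
Section~\ref{sec:prelim}.

\begin{main}
Consider $\eps$-\straight, $\eps$-\squarecut, and their discrete versions.
\begin{enumerate}
\item For all constants $\eps\in[0,1/5)$ and $\delta\in(0,1]$, the four problems
are \ppa-hard, even if $n+n^{1-\delta}$ lines, respectively $n-1+n^{1-\delta}$
turns, are allowed. In the continuous versions this holds when each mass is
uniform on polynomially many axis-aligned squares and all squares are disjoint.
\item The continuous versions are in \ppa{} when $\eps>0$ is given in binary. The
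discrete versions are in \ppa{} for every $\eps\ge0$.
\end{enumerate}
\end{main}

This contains the \ppa-completeness results of \cite{DFM} and \cite{Sch22}. For
continuous straight cuts it is stronger: membership in \cite{DFM} needs both
$\eps$ and the areas of the input triangles to be at least inverse polynomial,
and the case of exponentially small $\eps$ is posed there as a question. We do
not revisit the separate results of \cite{DFM} on exact solutions and decision
variants.

Two observations shorten the proof. For hardness, a convex increasing chain meets
a line at most twice and an axis-parallel line at most once. We draw this chain
\emph{after} seeing the cut, and so treat both kinds of cut and both kinds of
input together. For membership, products of $n$ real linear forms in three
variables are parametrized by the \emph{vector space} $\R^{2n+1}$: restrict them
to the cone $X^2+Y^2+Z^2=0$. A Rouch\'e-type lemma shows that the sign of the
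product is stable under this parametrization, and no deformation of the input is
needed. Table~\ref{tbl} compares the two proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Result & Route in \cite{DFM} & Route here\\
\midrule
Hardness, masses & two tile constructions & Lemma~\ref{lem:hard}\\
Hardness, point sets & pixelation and perturbation & the same lemma\\
Membership, straight, masses & pixelation, then \cite{Sch22}
  & Lemmas~\ref{lem:tucker}--\ref{lem:lines}\\
Membership, square, masses & Borsuk--Ulam
  & Lemmas~\ref{lem:tucker} and~\ref{lem:stack}\\
Membership, straight, point sets & the deformation of \cite{Sch22}
  & Lemma~\ref{lem:round}\\
Membership, square, point sets & rounding & the same lemma\\
\bottomrule
\end{tabular}
\caption{The parts of the Main Theorem.}\label{tbl}
\end{table}

We rely on three outside results, all stated in Section~\ref{sec:prelim}. Two of
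them, the hardness of consensus halving and the membership of Tucker's lemma in
\ppa, also underlie \cite{DFM}. The third is polynomial-time root finding. No
result about pizza sharing is assumed.

\paragraph{Further related work.}
Several of our ingredients are borrowed. Both \cite{DFM} and \cite{Sch22} place a
one-dimensional instance on a parabola, and for point sets and straight cuts our
reduction is essentially Schnider's. Replacing valuations by beads goes back to
\cite{FG18}, and absorbing extra cuts by copying the instance to \cite{FHSZ20}.
The parametrization of square cuts comes from \cite{KRS16}, in the coordinates of
\cite{DFM}. Thickening points into small blobs is the usual route to the discrete
ham sandwich theorem \cite{Mat03}, and appears in \cite{HK20,DFM}.

The factorization in Lemma~\ref{lem:sylvester} is Sylvester's theorem on
Maxwell's multipoles \cite{Syl76}, and its proof by pairing roots is classical
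\cite{Den04,OKDD16}. In topological terms it identifies the $n$-th symmetric
power of $\R P^2$ with $\R P^{2n}$ \cite{Arn96}. We are not aware of an earlier
use of it for bisecting masses. See \cite{RS22} for a survey of mass partitions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Masses and point sets.}
A \emph{mass} is a probability measure on $[0,1]^2$, given by rational polygons,
possibly with holes, each carrying a constant rational density. A \emph{point
set} is a finite nonempty set of rational points, identified with its uniform
probability measure. We take the points to lie in the interior of the square;
\cite{DFM} arranges this by shrinking the instance.

\paragraph{Cuts.}
We view a cut as a function $\chi:[0,1]^2\to\{+1,0,-1\}$ that is $0$ on the cut
and $\pm1$ on the two regions it creates. A \emph{straight cut} with at most $n$
lines is the sign of a product of $n$ nonzero affine functions. A \emph{square
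cut} with $t$ turns is a non-crossing path of $t+1$ segments, alternately
horizontal and vertical, that separates the two regions. A horizontal segment may
\emph{wrap around}, leaving through one side of the square and returning at the
same height through the other. The path is \emph{$y$-monotone} if it never goes
down.

Thus a cut is \emph{carried by} lines, either $n$ arbitrary ones or $t+1$
axis-parallel ones, and $\chi$ is constant and nonzero on every connected subset
of the square that avoids them. The \emph{discrepancy} of $\mu$ is
$\int\chi\,d\mu$, and $\chi$ \emph{$\eps$-bisects} $\mu$ if
$|\int\chi\,d\mu|\le\eps$. For a rational cut, the discrepancy of a mass can be
computed exactly in polynomial time. Indeed, draw the lines of the cut, the
polygon edges, and a vertical line through every vertex and crossing. This gives
polynomially many rational trapezoids on which $\chi$ and the density are
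constant.

\begin{definition}
In $\eps$-\straight{} we are given $d=2n$ masses and must $\eps$-bisect them all
by a straight cut with at most $n$ lines. In $\eps$-\squarecut{} we are given
$d=n$ masses and must $\eps$-bisect them all by a square cut with at most $n-1$
turns.

In the \emph{discrete} versions the input consists of $d$ point sets, and the
path must be $y$-monotone. One may instead return a witness of degeneracy: two
coinciding or three collinear points for straight cuts, or two points that share
a coordinate for square cuts.
\end{definition}

\paragraph{Results that we use.}

\begin{theorem}[Consensus halving \cite{DFHM25}]\label{thm:ch}
For every constant $\eps_0\in(0,1/5)$ the following is \ppa-hard. Given
probability measures $v_1,\dots,v_m$ on $[0,1]$ with piecewise constant rational
densities, find $\sigma:[0,1]\to\{\pm1\}$, constant on each of the intervals left
by at most $m$ cut points, such that $|\int\sigma\,dv_i|\le\eps_0$ for all $i$.
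\end{theorem}

\begin{theorem}[Tucker's lemma \cite{FT81,Pap94,ABB20}]\label{thm:tucker}
The following is in \ppa. We are given $d$, an integer $N$ in binary, and a
circuit for a map $\lambda:\{-N,\dots,N\}^d\to\{\pm1,\dots,\pm d\}$ with
$\lambda(-u)=-\lambda(u)$ whenever $\|u\|_\infty=N$. Find $u,u'$ with
$\|u-u'\|_\infty\le1$ and $\lambda(u)=-\lambda(u')$.
\end{theorem}

\begin{theorem}[Root finding {\cite{Pan02}, \cite[Ch.~10]{BPR06}}]\label{thm:roots}
Let $f\in\Z[i][t]$ be nonzero, with a coefficient list of $s$ bits. Its roots,
listed with multiplicity, can be approximated to within $2^{-b}$ in time
$\mathrm{poly}(s,b)$. The moduli of its nonzero roots, and the distances between
its distinct roots, lie between $2^{-\mathrm{poly}(s)}$ and
$2^{\mathrm{poly}(s)}$.
\end{theorem}

\section{Hardness results}\label{sec:hard}

Fix $\eps<\eps_0<1/5$ and $\delta\in(0,1]$, and let $v_1,\dots,v_m$ be an instance
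of consensus halving.

\paragraph{The reduction.}
Let $M=m\lceil2/(\eps_0-\eps)\rceil$. For each agent $i$, split $[0,1)$ into $M$
half-open \emph{cells} $[a,b)$ of $v_i$-measure $1/M$, and put a \emph{bead} owned
by $i$ at the left end of each cell. List the $mM$ beads from left to right,
breaking ties arbitrarily. Concatenate $c=2(2m)^{\lceil1/\delta\rceil}$ copies of
this list, each with its own $m$ owners. There are now $d=cm$ owners and $L=dM$
beads. The number $d$ is even, and $c^\delta>2m$ gives
\begin{equation}\label{eq:copies}
d+2d^{1-\delta}<d+c=c(m+1).
\end{equation}
Represent the $j$-th bead by
\[
Q_j=(j,j^2)+[0,h]^2,\qquad\text{where}\quad
h=\begin{cases}1/(4L)&\text{for masses,}\\0&\text{for point sets,}\end{cases}
\]
and scale the plane by $(L+1)^{-2}$, which puts everything inside the unit square.
Each owner gets the uniform probability measure on its $M$ sets $Q_j$. The
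instance has polynomial size and the $Q_j$ are disjoint. For $h=0$ it has no
witness of degeneracy.

\begin{claim}\label{clm:chain}
Choose any points $q_j\in Q_j$. Let $e_j$ be the half-open segment
$[q_j,q_{j+1})$ for $j<L$, and let $e_L=\{q_L\}$. Every line meets at most two of
the $e_j$, and every axis-parallel line meets at most one.
\end{claim}

\begin{proof}
Before scaling, the run of $e_j$ is within $h$ of $1$ and its rise is within $h$
of $2j+1$. So its slope differs from $2j+1$ by at most $(2j+2)h/(1-h)<1$. The
slopes are therefore positive and strictly increasing. An axis-parallel line
meets such a chain in at most one point. Any line meets it in at most two points
or in a single closed edge.
\end{proof}

\begin{lemma}\label{lem:hard}
Let $\chi$ $\eps$-bisect the $d$ measures. Suppose that it is a straight cut with
at most $n+n^{1-\delta}$ lines, where $d=2n$, or a square cut with at most
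$n-1+n^{1-\delta}$ turns, where $d=n$. Then an $\eps_0$-solution of the consensus
halving instance can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the union of the lines that carry $\chi$. Choose $q_j\in Q_j$,
taking it on $\Lambda$ whenever $Q_j$ meets $\Lambda$. Call bead $j$ \emph{broken}
if $e_j$ meets $\Lambda$. By Claim~\ref{clm:chain}, at most $d+2d^{1-\delta}$ beads
are broken in either case. By \eqref{eq:copies}, some copy has at most $m$ broken
beads. We keep only this copy, and cut $[0,1]$ at the positions of its broken
beads.

Let $I$ be one of the intervals that remain when the cut points are removed. The
beads in $I$ are consecutive and unbroken, so their segments $e_j$ avoid $\Lambda$.
By the choice of $q_j$, their sets $Q_j$ avoid $\Lambda$ too. The union of these
segments and sets is connected, so $\chi$ has one sign on it. Let $\sigma$ have
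that sign on $I$, or any sign if $I$ contains no bead.

Fix an agent $i$, and let $\mu_i$ be its planar measure in this copy. Compare each
cell's contribution to $\int\sigma\,dv_i$ with its bead's contribution to
$\int\chi\,d\mu_i$. If the cell contains no cut point, the two are equal. At most
$m$ cells contain a cut point, and for each of them the difference is at most
$2/M$. Hence $|\int\sigma\,dv_i|\le\eps+2m/M\le\eps_0$.
\end{proof}

With Theorem~\ref{thm:ch}, this proves part 1 of the Main Theorem.

\begin{theorem}\label{thm:hard}
For all constants $\eps\in[0,1/5)$ and $\delta\in(0,1]$, both pizza sharing
problems are \ppa-hard, even with $n+n^{1-\delta}$ lines or $n-1+n^{1-\delta}$
turns. This holds for point sets, and for masses that are uniform on polynomially
many disjoint axis-aligned squares.
\end{theorem}

\section{Membership results}\label{sec:member}

A \emph{parametrization} for a problem with $d$ masses is a polynomial-time
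algorithm that maps each nonzero $z\in\Z^{d+1}$ to a rational cut $\chi_z$ of the
permitted kind, such that
\begin{enumerate}
\item[(P1)] $\chi_{-z}=-\chi_z$, and
\item[(P2)] if $\|z-z'\|_\infty\le1$, then $\chi_z$ and $\chi_{z'}$ differ on a set
of area at most $100d^2\|z\|_\infty^{-1/d}$.
\end{enumerate}
The usual derivation of the Borsuk--Ulam theorem from Tucker's lemma
\cite{Pap94} shows that this is all we need.

\begin{lemma}\label{lem:tucker}
Given a parametrization, finding $z$ such that $\chi_z$ $\eps$-bisects $d$ given
masses is in \ppa, for $\eps>0$ given in binary.
\end{lemma}

\begin{proof}
Let $W$ bound all the densities. The integer $N=2\lceil200d^2W/\eps\rceil^d$ has
polynomially many bits. For $u\in\{-N,\dots,N\}^d$ put $z(u)=(N-\|u\|_\infty,u)$,
and let $D(u)\in\R^d$ list the discrepancies of $\chi_{z(u)}$. Set
$\lambda(u)=i\cdot\sign D_i(u)$, where $i$ is the first index that maximizes
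$|D_i(u)|$. If $D(u)=0$, let $\lambda(u)$ be the sign of the first nonzero
coordinate of $z(u)$. On the boundary $z(-u)=-z(u)$, so $\lambda(-u)=-\lambda(u)$
by (P1).

Theorem~\ref{thm:tucker} gives neighbours $u,u'$ with labels $i$ and $-i$. Then
$D_i(u)=\|D(u)\|_\infty$ and $D_i(u')\le0$. Since $\|z(u)-z(u')\|_\infty\le1$ and
$\|z(u)\|_\infty\ge N/2$, property (P2) yields
\[
\|D(u)\|_\infty\le D_i(u)-D_i(u')\le2W\cdot100d^2(N/2)^{-1/d}\le\eps.\qedhere
\]
\end{proof}

\subsection{Membership of approximate \straight}

We call a product of $n$ real linear forms in $X,Y,Z$ an \emph{$n$-product}. A
nonzero $n$-product $F$ defines the straight cut $\sign F(X,Y,1)$. We measure
homogeneous polynomials by
\[
\|F\|=\max_C|F|,\qquad C=\{x+iw:\ x,w\in\R^3\text{ orthonormal}\}.
\]
The set $C$ lies on the complex cone $X^2+Y^2+Z^2=0$. For a real linear form
$\ell$ we have $|\ell(x+iw)|^2=\ell(x)^2+\ell(w)^2$. So $\|\ell\|\le1$ if the
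coefficient vector of $\ell$ has length $1$.

The first lemma says that the values of an $n$-product on $C$ control its sign at
real points.

\begin{lemma}\label{lem:sign}
Let $F,G$ be $n$-products and let $x\in\R^3$ be a unit vector. If
$\|F-G\|<|F(x)|$, then $F(x)G(x)>0$.
\end{lemma}

\begin{proof}
Write $F=\prod f_j$ and $G=\prod g_j$, and let $w$ range over the circle of unit
vectors orthogonal to $x$. Factor by factor, $|F(x+iw)|\ge|F(x)|$. Hence the ratio
$\rho(w)=G(x+iw)/F(x+iw)$ satisfies $|\rho(w)-1|<1$. No $g_j(x)$ is zero, since
otherwise a $w$ with $g_j(w)=0$ would give $\rho(w)=0$. So $\rho(w)$ is a positive
multiple of $e^{iA(w)}\,G(x)/F(x)$, where
\[
A(w)=\sum_j\arctan\frac{g_j(w)}{g_j(x)}-\sum_j\arctan\frac{f_j(w)}{f_j(x)}.
\]
The function $A$ is continuous and odd, so it vanishes at some $w$. There
$\rho(w)$ is real, hence positive, and therefore $G(x)/F(x)>0$.
\end{proof}

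Put $U=X+iY$ and $V=X-iY$, so that the cone is $UV=-Z^2$. For
$z=(z_0,\dots,z_{2n})\in\R^{2n+1}$ let $\zeta_0=z_0$ and
$\zeta_k=z_{2k-1}+iz_{2k}$, and define the real polynomial
\[
P_z=\zeta_0Z^n+\sum_{k=1}^n\bigl(\zeta_kU^k+\bar\zeta_kV^k\bigr)Z^{n-k},
\]
which is linear in $z$. Let $\kappa(t)$ be the point of the cone with
$(U,V,Z)=(t,-1/t,1)$, and write
\[
p(t)=P_z(\kappa(t))=\zeta_0+\sum_{k=1}^n\bigl(\zeta_kt^k+\bar\zeta_k(-t)^{-k}\bigr).
\]
The point $\kappa(e^{i\theta})=(i\sin\theta,-i\cos\theta,1)$ lies in $C$, and the
$\zeta_k$ are Fourier coefficients of $p(e^{i\theta})$. Also $|U|,|V|\le2$ and
$|Z|\le1$ on $C$. These two facts give
\begin{equation}\label{eq:norm}
\|z\|_\infty\le\|P_z\|\le6\cdot2^n\|z\|_\infty.
\end{equation}

\begin{lemma}[Sylvester's factorization]\label{lem:sylvester}
For every $z\ne0$ some $n$-product $F_z$ equals $P_z$ on $C$. For integer $z$ we
can compute in polynomial time the rational factors of an $n$-product $G_z$ with
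$\|G_z-P_z\|\le1/2$.
\end{lemma}

\begin{proof}
Let $r$ be the largest index with $\zeta_r\ne0$. Then $t^rp(t)$ has $2r$ roots, all
nonzero. The complex conjugate of $\kappa(t)$ is $\kappa(-1/\bar t)$ and $P_z$ is
real, so
\begin{equation}\label{eq:sym}
p(-1/\bar t)=\overline{p(t)}.
\end{equation}
The involution $t\mapsto-1/\bar t$ has no fixed point. Hence the roots, with
multiplicity, form $r$ pairs $\{a_j,-1/\bar a_j\}$. The real linear form
\[
\ell_a=\bar aU+aV+(1-|a|^2)Z\qquad\text{satisfies}\qquad
\ell_a(\kappa(t))=(t-a)(\bar at+1)/t.
\]
So $p(t)=\gamma\prod_j\ell_{a_j}(\kappa(t))$ with $\gamma=\zeta_r/\prod_j\bar a_j$.
The product also satisfies \eqref{eq:sym}, so $\gamma$ is real. Let
$F_z=\gamma Z^{n-r}\prod_j\ell_{a_j}$. It agrees with $P_z$ at every $\kappa(t)$.
By homogeneity the two agree at all points of $C$ with $Z\ne0$, and by continuity
on all of $C$.

For integer $z$, apply Theorem~\ref{thm:roots} to $t^rp(t)$. Its bounds show that
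polynomially many bits of the roots determine the pairing. They also bound
$|a_j|$, $1/|a_j|$ and $|\gamma|$ by $2^{\mathrm{poly}}$. So rounding the $a_j$ and
the real number $\gamma$ to polynomially many bits changes $F_z$ by at most $1/2$
in norm.
\end{proof}

Compute $G_z$ when the first nonzero coordinate of $z$ is positive, and set
$G_{-z}=-G_z$.

\begin{lemma}\label{lem:lines}
The cuts $\chi_z(X,Y)=\sign G_z(X,Y,1)$ form a parametrization for $d=2n$.
\end{lemma}

\begin{proof}
Property (P1) holds by definition. For (P2), let $H=\|z\|_\infty\ge1$ and
$\|z-z'\|_\infty\le1$. By \eqref{eq:norm}, $\|G_z\|\ge H/2$ and
$\|G_z-G_{z'}\|\le7\cdot2^n$. Write $G_z=\gamma\prod_j\ell_j$, where each $\ell_j$
has a coefficient vector of length $1$. Then $|\gamma|\ge\|G_z\|\ge H/2$.

Suppose that $\chi_z$ and $\chi_{z'}$ differ at $(X,Y)\in[0,1]^2$, and let $x$ be
the unit vector in the direction of $(X,Y,1)$. Lemma~\ref{lem:sign} gives
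$|G_z(x)|\le7\cdot2^n$, so $|\ell_j(x)|\le28H^{-1/n}$ for some $j$. As $(X,Y,1)$
has length at most $\sqrt3$, we get $|\ell_j(X,Y,1)|\le s:=50H^{-1/n}$.

For each $j$, this inequality holds on area at most $8s$. This is clear if $X$ or
$Y$ has a coefficient of absolute value at least $1/4$ in $\ell_j$. Otherwise the
coefficient of $Z$ exceeds $0.9$ in absolute value, and $|\ell_j(X,Y,1)|>0.4$ on
the whole square. Then the set is empty or $8s>1$. The total area is thus at most
$400nH^{-1/n}\le100d^2H^{-1/d}$.
\end{proof}

Lemmas~\ref{lem:tucker} and~\ref{lem:lines} give the following.

\begin{theorem}\label{thm:straight}
$\eps$-\straight{} is in \ppa{} for $\eps>0$ given in binary.
\end{theorem}

\begin{remark}
Lemmas~\ref{lem:sign} and~\ref{lem:sylvester} also reprove the planar theorem of
\cite{HK20}. If $\mu$ is a probability measure on the plane that vanishes on
lines, then $z\mapsto\int\sign F_z(X,Y,1)\,d\mu$ is odd and continuous on $S^{2n}$,
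by Lemma~\ref{lem:sign} and dominated convergence. By the Borsuk--Ulam theorem,
any $2n$ such functions have a common zero.
\end{remark}

\subsection{Membership of approximate \squarecut}

A \emph{stack} is a division of the square into signed rectangles
$R_0,\dots,R_n$, possibly of zero area, arranged in rows of full width. The bottom
row is $R_0$. The $k$-th row above it consists of $R_{2k-1}$ on the left and
$R_{2k}$ on the right, separated by a vertical \emph{divider}. If $n$ is odd, the
top row is $R_n$ alone. A stack has $\lceil n/2\rceil$ row boundaries and
$\lfloor n/2\rfloor$ dividers, so $n$ in all.

\begin{claim}\label{clm:path}
The signs of a stack are those of a $y$-monotone square cut with at most $n-1$
turns.
\end{claim}

\begin{proof}
Discard the rows of height zero. Every other row has one sign to the left of some
abscissa $x$ and the opposite sign to its right; take $x=1$ if the row has only
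one sign. Two consecutive rows, with abscissae $x$ and $x'$, differ in sign either
along the interval between $x$ and $x'$ or along its complement. Either set is a
single horizontal segment from $x$ to $x'$, which wraps around in the second case.
These segments join the vertical segments of the rows into a path. The rows
without a divider come first or last and need no vertical segment. So the path has
at most $n$ segments.
\end{proof}

For nonzero $z\in\Z^{n+1}$, let $\chi_z$ be the cut given by the stack in which
$R_j$ has area $|z_j|/\|z\|_1$ and the sign of $z_j$.

\begin{lemma}\label{lem:stack}
These cuts form a parametrization for $d=n$.
\end{lemma}

\begin{proof}
Property (P1) is clear. Let $\|z-z'\|_\infty\le1$. The two vectors of areas differ
in $\ell_1$-norm by at most $2(n+1)/\|z\|_1\le\Delta:=4n/\|z\|_\infty$. Each row
boundary moves by at most $\Delta$, so the points that change rows have area at
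most $n\Delta$.

Suppose that a row has heights $a,a'$ and dividers $x,x'$ in the two stacks. The
points that stay in this row but change rectangles have area at most
$a|x-x'|\le|ax-a'x'|+|a-a'|$. Here $ax$ and $a'x'$ are the areas of the left
rectangle, so these bounds sum to at most $2\Delta$ over all rows.

The remaining points stay in their rectangle. They keep their sign, because two
integers at distance at most $1$ cannot have opposite signs. The cuts therefore
differ on area at most $(n+2)\Delta\le12n^2/\|z\|_\infty$, which gives (P2).
\end{proof}

Applying Lemma~\ref{lem:tucker} again, we obtain the following.

\begin{theorem}\label{thm:square}
$\eps$-\squarecut{} is in \ppa{} for $\eps>0$ given in binary, and the solution
found is a stack.
\end{theorem}

\subsection{Membership of the discrete problems}

Let $P_1,\dots,P_d$ be point sets with $T$ points in total. We may assume that
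there is no witness of degeneracy, since we can search for one in polynomial time.

Replace each point $p$ by the square $Q_p=p+[-h,h]^2$. Choose $h>0$ so small that
these squares are disjoint and lie in the interior of $[0,1]^2$. For straight cuts
we also require that no line meets three of them, and for square cuts that no
axis-parallel line meets two. A value of $h$ with polynomially many bits suffices.
Indeed, the relevant coordinate differences and orientation determinants are
nonzero rationals of polynomial size, and they change by $O(h)$ when the points
move within their squares.

In each $P_i$, give one square weight $1/2$ and the others weight $1$. Spread each
weight uniformly over its square, and normalize to obtain a mass $\mu_i$.

\begin{lemma}\label{lem:round}
From a straight cut with at most $n$ lines, or a stack, that
$\frac1{2T}$-bisects every $\mu_i$, we can compute in polynomial time a cut of the
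same kind that bisects every $P_i$ exactly.
\end{lemma}

\begin{proof}
Before normalization, every discrepancy is less than $1/2$ in absolute value. Call
a square \emph{split} if both signs occupy positive area in it. Each $P_i$ has a
split square, since otherwise its discrepancy would be an integer plus $1/2$.

Consider the lines of the cut; for a stack, these are the $n$ lines that extend
its row boundaries and dividers. Every split square meets one of them, and by the
choice of $h$ there are at most $d$ incidences between lines and squares. So all
these counts are tight. Each $P_i$ has exactly one split square $Q_{p_i}$, it
meets exactly one line, and no other square meets a line. Each line meets exactly
two squares in a straight cut, and exactly one in a stack.

Let $s_i=\sum_{p\in P_i\setminus\{p_i\}}\chi(p)$. This integer differs from the
unnormalized discrepancy by at most $1$ for the split square, plus $1/2$ for the
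reduced weight. So $|s_i|<2$, that is, $s_i\in\{-1,0,1\}$. It remains to give each
$p_i$ the value $-s_i$ without changing the sign of any other point.

Move each line continuously so that it keeps meeting its own squares. It then
never meets another square, and in a stack the row boundaries keep their order.
So the unsplit squares keep their signs, and within $Q_{p_i}$ the two sides of the
line keep their opposite signs. In a stack, we can move the line of $Q_{p_i}$ onto
$p_i$ or to either side of it. For a line that meets $Q_p$ and $Q_{p'}$, choose
$\nu\in\{(h,0),(0,h)\}$ not parallel to $p'-p$. The lines through $p+\tau\nu$ and
$p'+\tau'\nu$, with $\tau,\tau'\in\{-1,0,1\}$, realize all nine combinations of
values at $p$ and $p'$. Each is reached by sliding one point of the line inside
$Q_p$ and another inside $Q_{p'}$.
\end{proof}

Together with Theorems~\ref{thm:straight} and~\ref{thm:square} and
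Claim~\ref{clm:path}, this completes part 2 of the Main Theorem.

\begin{theorem}\label{thm:discrete}
The discrete versions of both problems are in \ppa{} for every $\eps\ge0$.
\end{theorem}

\section{Conclusions}

Both pizza sharing problems are \ppa-complete for the same reasons. On a convex
increasing chain their cuts become the cuts of a necklace, and in general their
cuts are parametrized by a sphere. The constant $1/5$ enters only through
Theorem~\ref{thm:ch}, so any better threshold for consensus halving carries over.

Two questions remain. Our instances use polynomially many squares per mass. Does
hardness persist with a constant number of disjoint rectangles, as asked in
\cite{DFM}? Our parametrization of lines relies on factoring polynomials in one
variable, which is special to the plane. Is there a comparably direct argument in
the higher dimensions covered by \cite{HK20}?

\end{document}
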